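\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Loop spaces of open books and the variation of the monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integral and rational loop space decompositions of open books due to Huang and Theriault, and of their rational dichotomy theorem. The proof is based on the variation of the monodromy, which compares a path from the basepoint to the binding with its image. If the variation is null homotopic then two copies of the path fibration of the page can be glued together, and the decomposition follows. A telescoping product of loops deals with monodromy of finite homotopy order. The argument also shows that the rational decomposition requires no nilpotence assumption on the page or the binding.
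\end{abstract}

\maketitle

\section{Introduction}

An open book is assembled from a page and a monodromy, and one would like to read off its homotopy groups from these data. Huang and Theriault~\cite{HT} did this, under conditions on the monodromy, by decomposing the based loop space. The purpose of this paper is to derive their theorems from one explicit construction.

Let $V$ be a smooth compact $(n-1)$-manifold with nonempty boundary, and let $h$ be a diffeomorphism of $V$ fixing $\partial V$ pointwise. With $I=[0,1]$, let $V_h$ be the quotient of $V\times I$ by $(v,0)\sim(h(v),1)$. The \emph{open book} with \emph{page} $V$, \emph{binding} $\partial V$ and \emph{monodromy} $h$ is the closed manifold
\[
M=(\partial V\times D^2)\cup_{\partial V\times S^1}V_h .
\]
Such structures are common. They occur on spheres around isolated hypersurface singularities~\cite{Mil}, and on all simply-connected closed manifolds of dimension at least seven with zero signature~\cite{W}.

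Choose a basepoint in $\partial V$. The homotopy fibre $F$ of the inclusion $\partial V\to V$ is the space of paths in $V$ from the basepoint to $\partial V$. If $\gamma$ is such a path then $h\gamma$ has the same endpoints. Writing $\overline\gamma$ for the reversed path and composing paths from left to right, we obtain the \emph{variation}
\[
\delta_h\colon F\longrightarrow\Omega V,\qquad \delta_h(\gamma)=h\gamma\cdot\overline{\gamma}.
\]
The first result is integral. Its last sentence is \cite[Theorem 1.1]{HT}.

\begin{theorem}\label{integral}
Let $M$ be an open book with path-connected page $V$. If $\delta_h$ is null homotopic then there is a homotopy equivalence
\[
\Omega M\simeq\Omega V\times\Omega\Sigma^2F,
\]
and hence $\pi_*(M)\cong\pi_*(V)\oplus\pi_*(\Sigma^2F)$. In particular, this holds if $h\simeq\id$ relative to $\partial V$.
\end{theorem}

The rational results involve the double $DV=\partial(V\times I)$. Let $i\colon DV\to V\times I$ be the inclusion, and let $e(h)$ be the self-map of $DV$ that is $h$ on $V\times\{1\}$ and the identity elsewhere. The two \emph{homotopy order conditions} of~\cite{HT} are the following, where $k$ ranges over the integers $\geq 2$.
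\begin{itemize}
\item[(a)] $i_*\circ e(h)_*=i_*$ on $\pi_k(DV)\otimes\Q$.
\item[(b)] There is an $m\geq1$ such that $i_*\circ e(h)_*^m=i_*$ on $\pi_k(DV)\otimes\Q$, and $h$ acts nilpotently on $\pi_k(V)$, that is, $h_*-1$ is nilpotent.
\end{itemize}

\begin{theorem}\label{rational}
Let $M$ be an open book for which $V$ and $\partial V$ are path-connected and $\pi_1(\partial V)\to\pi_1(V)$ is onto. If {\rm(a)} or {\rm(b)} holds then $\pi_1(M)\cong\pi_1(V)$ and there is a rational homotopy equivalence
\[
\Omega M\simeq_{\Q}\Omega V\times\Omega\Sigma^2F .
\]
\end{theorem}

Here the equivalence is a bijection on path components and a rational homotopy equivalence on each component. Case (a), with $V$ and $\partial V$ nilpotent, is \cite[Theorem 1.3]{HT}.

A space $X$ is \emph{rationally elliptic} if $\bigoplus_{k\geq2}\pi_k(X)\otimes\Q$ is finite dimensional, and \emph{rationally hyperbolic} if the dimension of $\bigoplus_{2\leq k\leq s}\pi_k(X)\otimes\Q$ grows exponentially with $s$. Every connected nilpotent finite complex is one or the other, by \cite[Section 33]{FHT} applied to its universal cover. The dichotomy for open books is \cite[Theorem 1.4]{HT}.

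\begin{theorem}\label{dichotomy}
In the situation of Theorem~\ref{rational}, suppose also that $V$ and $\partial V$ are nilpotent. Then exactly one of the following holds:
\begin{itemize}
\item[(1)] $M$ and $V$ are rationally elliptic, $F\simeq_\Q S^l$ for some $l\geq1$, and
\[
\pi_*(M)\otimes\Q\cong(\pi_*(V)\otimes\Q)\oplus(\pi_*(S^{l+2})\otimes\Q);
\]
\item[(2)] $M$ is rationally hyperbolic, and either $V$ is rationally hyperbolic or $F$ is not rationally a sphere.
\end{itemize}
\end{theorem}

The only earlier proofs we know are those in~\cite{HT}, which use three separate arguments. The integral theorem is deduced from a decomposition for pushouts of products. Case (a) requires a decomposition of $\Omega DV$, a dimension count to compare two homotopy fibres, and Rao's theorem~\cite{Rao} on nilpotent pushouts. Together these arguments use Mather's cube theorems three times. Case (b) compares $M$ with a cyclic branched cover, which requires the nilpotence of two mapping tori.

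Here a cube theorem is used once, on a diagram given by formulas, to prove Theorem~\ref{integral}. The rational theorem is that same result applied to a rationalized page. The branched cover is replaced by the identity
\[
\delta_{h^m}(\gamma)\simeq h^{m-1}\delta_h(\gamma)\cdots h\delta_h(\gamma)\cdot\delta_h(\gamma).
\]
The other intermediate results just listed are not needed.

Several ideas come from earlier work. Applying the first cube theorem to the twisted double, and testing a map out of $\Sigma F$ on rational homotopy groups, are both taken from \cite[Section 4]{HT}. The count of spheres in Section~\ref{sec:dichotomy} follows \cite[Section 5]{HT}. The variation is classical in homology. Its behaviour under composition and its relation to the double are described by Kauffman and Krylov \cite[Section 2]{KK}, who refer to Stevens~\cite{St}, and Section~\ref{sec:double} uses space-level versions of these two formulas. On homotopy groups $\delta_h$ induces, up to sign, the variation operator of Ch\'eniot and Eyral \cite[Section 4]{CE}, which extends that of Ch\'eniot and Libgober~\cite{CL}. What is added here is the use of $\delta_h$ as the obstruction to gluing path fibrations.

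The paper is organized as follows. Section~\ref{sec:integral} proves Theorem~\ref{integral}. Section~\ref{sec:double} shows that each of (a) and (b) makes the variation rationally trivial. Theorems~\ref{rational} and~\ref{dichotomy} are proved in Sections~\ref{sec:rational} and~\ref{sec:dichotomy}. Section~\ref{sec:necessity}, which is not needed for these proofs, gives converses and examples. The cube theorem is stated in Appendix~\ref{app}.

\section{An integral loop space decomposition of open books with trivial variation}\label{sec:integral}

We work with compactly generated, well-pointed spaces of the homotopy type of $CW$-complexes. For pointed maps into a loop space, free and pointed homotopy agree, and we do not distinguish them.

Since the page will later be rationalized, we allow pages that are not manifolds. A \emph{triple} $(V,B,h)$ consists of a connected $CW$-complex $V$, a subcomplex $B$ containing the basepoint $*$, and a map $h\colon V\to V$ that is the identity on $B$. Put
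\[
DV=(V\times\partial I)\cup(B\times I)\subseteq V\times I,
\]
a path-connected space with basepoint $(*,0)$. Let $p\colon DV\to V$ be the projection and let $q=p\circ e(h)$, so that
\[
q(v,0)=v,\qquad q(v,1)=h(v),\qquad q(b,t)=b\quad(b\in B).
\]
Let $M_h$ be the double mapping cylinder of $V\xleftarrow{\,p\,}DV\xrightarrow{\,q\,}V$, and let $j\colon V\to M_h$ be the inclusion of the right end. As $DV\to V\times I$ is a cofibration, $M_h\simeq V\cup_q(V\times I)$.

If $M$ is an open book and $B=\partial V$, then $M\simeq M_h$. Indeed, collapsing the factor $D^2$ does not change the homotopy type of $M$, and after reversing $I$ the resulting quotient of $V\times I$ is $V\cup_q(V\times I)$.

Let $PV$ be the contractible space of paths in $V$ starting at $*$, and let $\epsilon\colon PV\to V$ be the endpoint fibration. Put $F=\epsilon^{-1}(B)$ and define $\delta_h$ as before.

\begin{proposition}\label{glue}
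If $\delta_h$ is null homotopic then there is a homotopy equivalence $\Omega V\times\Omega\Sigma^2F\to\Omega M_h$ whose restriction to $\Omega V$ is homotopic to $\Omega j$.
\end{proposition}

\begin{proof}
A null homotopy of $\delta_h$ gives homotopies
\[
h\gamma\simeq(h\gamma\cdot\overline\gamma)\cdot\gamma\simeq\gamma
\]
that fix the endpoints and depend continuously on $\gamma\in F$. So there is a map $F\times I\to F$, $(\gamma,t)\mapsto\gamma_t$, with $\gamma_0=\gamma$, $\gamma_1=h\gamma$ and $\epsilon(\gamma_t)=\epsilon(\gamma)$.

The restriction of the fibration $\epsilon\times1\colon PV\times I\to V\times I$ to $DV$ has total space
\[
P=(PV\times\partial I)\cup(F\times I).
\]
Let $\widehat p\colon P\to PV$ be the projection and define $\widehat q\colon P\to PV$ by
\[
\widehat q(\gamma,0)=\gamma,\qquad \widehat q(\gamma,1)=h\gamma,\qquad \widehat q(\gamma,t)=\gamma_t\quad(\gamma\in F).
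\]
We obtain a strictly commutative diagram
\[
\xymatrix{
PV\ar[d]_{\epsilon} & P\ar[l]_-{\widehat p}\ar[r]^-{\widehat q}\ar[d]^{\epsilon\times1} & PV\ar[d]^{\epsilon}\\
V & DV\ar[l]_-{p}\ar[r]^-{q} & V.
}
\]
The vertical maps are fibrations, and both $\widehat p$ and $\widehat q$ are the identity on the fibre $\Omega V$ over $(*,0)$. Since $DV$ is path-connected, both squares are homotopy pullbacks.

Let $E$ be the double mapping cylinder of the top row. As $PV$ is contractible, $E\simeq\Sigma P$. But $P$ is itself the double mapping cylinder of $PV\leftarrow F\to PV$, so $P\simeq\Sigma F$ and $E\simeq\Sigma^2F$.

By Theorem~\ref{cube}, the homotopy pullback of $V\xrightarrow{\,j\,}M_h\leftarrow E$ is equivalent to $PV$, and so is contractible. This homotopy pullback fibres over $V\times E$ with fibre $\Omega M_h$. Therefore the connecting map $\Omega V\times\Omega E\to\Omega M_h$ is a homotopy equivalence. Up to reversal of loops, its restriction to $\Omega V$ is $\Omega j$.
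\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
Apply Proposition~\ref{glue} to $(V,\partial V,h)$. If $h\simeq\id$ relative to $\partial V$ then $\delta_h\simeq\delta_{\id}$, and $\delta_{\id}(\gamma)=\gamma\cdot\overline\gamma$ contracts along $\gamma$.
\end{proof}

\begin{remark}
The auxiliary result \cite[Theorem 1.2]{HT} is not needed here, but it follows from the same gluing theorem. Let $A_1\to C_1$ and $A_2\to C_2$ be maps of path-connected spaces with homotopy fibres $F_1$ and $F_2$, and let $Q$ be the homotopy pushout of $C_1\times A_2\leftarrow A_1\times A_2\to A_1\times C_2$. Pulling back the path fibration of $C_1\times C_2$ gives the diagram $PC_1\times F_2\leftarrow F_1\times F_2\to F_1\times PC_2$, whose homotopy pushout is the join $F_1*F_2$. So there is a homotopy fibration $\Omega C_1\times\Omega C_2\to F_1*F_2\to Q$. Its first map factors through the null homotopic map $F_1\times F_2\to F_1*F_2$. Hence $\Omega Q\simeq\Omega C_1\times\Omega C_2\times\Omega\Sigma(F_1\wedge F_2)$.
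\end{remark}

\section{The variation and the double of $V$}\label{sec:double}

We use two standard facts about rational homotopy.
\begin{itemize}
\item[(R1)] A simply-connected $CW$-complex $X$ is a subcomplex of its rationalization $X_\Q$, and each self-map of $X$ extends over $X_\Q$. A rational homology isomorphism between simply-connected spaces is a rational homotopy equivalence, and it induces a bijection on homotopy classes of maps into any simply-connected rational space \cite[Sections 8 and 9]{FHT}.
\item[(R2)] If $X$ is path-connected then there is a rational homotopy equivalence from a wedge of spheres to $\Sigma X$ \cite[Theorem 24.5]{FHT}. Equivalently, the rational Hurewicz map of $\Sigma X$ is onto. In this form the statement passes from finite complexes to all complexes, so no finiteness assumption is needed.
\end{itemize}

In this section and the next, $(V,B,h)$ is a triple for which $F$ is path-connected. Equivalently, $B$ is path-connected and $\pi_1(B)\to\pi_1(V)$ is onto. Let $\widetilde V$ be the universal cover of $V$ and $\widetilde h$ the pointed lift of $h$. Let $r\colon\widetilde V\hookrightarrow W$ be a rationalization, and extend $\widetilde h$ to a map $g\colon W\to W$.

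As $F$ is path-connected, $\delta_h$ takes values in the identity component $\Omega\widetilde V$ of $\Omega V$. We say that $\delta_h$ is \emph{rationally trivial} if $\Omega r\circ\delta_h\colon F\to\Omega W$ is null homotopic.

\begin{lemma}\label{order}
If {\rm(a)} or {\rm(b)} holds then $\delta_h$ is rationally trivial.
\end{lemma}

\begin{proof}
Suppose that (a) holds, so $q_*=p_*$ on $\pi_k(DV)\otimes\Q$ for $k\geq2$. For $\gamma\in F$, the map $\gamma\times\id\colon I\times I\to V\times I$ sends the boundary of the square into $DV$. Going round this boundary clockwise from $(0,0)$ defines a map $F\to\Omega DV$. After deforming it to be pointed, take its adjoint $\alpha\colon\Sigma F\to DV$. Apart from constant segments, $q$ sends the boundary loop to $h\gamma\cdot\overline\gamma$ and $p$ sends it to $\gamma\cdot\overline\gamma$. Thus
\begin{equation}\label{alpha}
q\circ\alpha\ \text{ is adjoint to }\ \delta_h\qquad\text{and}\qquad p\circ\alpha\simeq * .
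\end{equation}
Consequently the adjoint $\Sigma F\to W$ of $\Omega r\circ\delta_h$ is zero on homotopy groups. By (R2) and (R1) it is null homotopic.

Now suppose that (b) holds. Since $e(h)^m=e(h^m)$, the first case shows that $\Omega r\circ\delta_{h^m}$ is null homotopic. Define
\[
N\colon\Omega W\longrightarrow\Omega W,\qquad N(\omega)=g^{m-1}\omega\cdots g\omega\cdot\omega .
\]
Cancelling adjacent paths gives a homotopy, continuous in $\gamma\in F$,
\[
(h^m\gamma\cdot\overline{h^{m-1}\gamma})\cdots(h^2\gamma\cdot\overline{h\gamma})\cdot(h\gamma\cdot\overline\gamma)\simeq h^m\gamma\cdot\overline\gamma .
\]
Hence $N\circ\Omega r\circ\delta_h\simeq\Omega r\circ\delta_{h^m}\simeq*$. On $\pi_{k-1}(\Omega W)=\pi_k(V)\otimes\Q$ the map $N$ induces $1+h_*+\cdots+h_*^{m-1}$. This is $m$ plus a nilpotent endomorphism, so it is invertible. Therefore $N$ is a homotopy equivalence, and $\Omega r\circ\delta_h$ is null homotopic.
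\end{proof}

\section{A rational loop space decomposition}\label{sec:rational}

It remains to apply Proposition~\ref{glue} with $W$ as the page.

\begin{proposition}\label{local}
If $\delta_h$ is rationally trivial then $j$ induces an isomorphism on fundamental groups and $\Omega M_h\simeq_\Q\Omega V\times\Omega\Sigma^2F$, with the factor $\Omega V$ included by $\Omega j$.
\end{proposition}

\begin{proof}
We first pass to the universal cover. The preimage $\widetilde B\subseteq\widetilde V$ of $B$ is path-connected, and $\widetilde h$ restricts on it to a pointed lift of the identity. So $\widetilde h$ is the identity on $\widetilde B$. By uniqueness of lifts it then commutes with all deck transformations. Thus $M_{\widetilde h}\to M_h$ is a regular covering with group $\pi_1(V)$. By van Kampen's theorem $M_{\widetilde h}$ is simply-connected, so it is the universal cover and $j$ is an isomorphism on $\pi_1$. Lifting paths identifies the space $F$ and the variation for $(V,B,h)$ with those for $(\widetilde V,\widetilde B,\widetilde h)$. We may therefore assume that $V$ is simply-connected.

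Now $V\subseteq W$ and $(W,B,g)$ is a triple. Let $F'$ be its space of paths from the basepoint to $B$. We claim that the inclusions
\begin{equation}\label{three}
V\longrightarrow W,\qquad M_h\longrightarrow M_g,\qquad \Sigma F\longrightarrow\Sigma F'
\end{equation}
are rational homotopy equivalences. All six spaces are simply-connected, so it is enough to check rational homology. The first map is a rationalization. For the second, apply the Mayer--Vietoris sequence to the doubles and then to the double mapping cylinders. For the third, $F\to F'$ is a map of fibrations over $B$ that restricts on fibres to the rational homology isomorphism $\Omega V\to\Omega W$, so the Serre spectral sequence applies.

The restriction of $\delta_g\colon F'\to\Omega W$ to $F$ is $\Omega r\circ\delta_h$, which is null homotopic. Taking adjoints and using (R1) for the third map in~\eqref{three}, we see that $\delta_g$ is null homotopic. Proposition~\ref{glue} and~\eqref{three} now give
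\[
\Omega M_h\simeq_\Q\Omega M_g\simeq\Omega W\times\Omega\Sigma^2F'\simeq_\Q\Omega V\times\Omega\Sigma^2F,
\]
compatibly with the inclusions of the pages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
Apply Lemma~\ref{order} and Proposition~\ref{local} to $(V,\partial V,h)$.
\end{proof}

\section{The proof of Theorem \ref{dichotomy}}\label{sec:dichotomy}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
By Theorem~\ref{rational},
\begin{equation}\label{groups}
\pi_*(M)\otimes\Q\cong(\pi_*(V)\otimes\Q)\oplus(\pi_*(\Sigma^2F)\otimes\Q).
\end{equation}
By (R2), $\Sigma^2F$ is rationally a wedge of $d$ spheres, where $d=\dim\widetilde H_*(F;\Q)$.

If $d=0$, the Serre spectral sequence of $F\to\partial V\to V$ gives $H_*(V,\partial V;L)=0$ for every local system $L$ of rational vector spaces. Taking $L$ to be the orientation system, this contradicts the existence of a fundamental class. So $d\geq1$.

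Suppose that $d=1$, with the reduced homology of $F$ in degree $l$. A generator of $H^l(F;\Q)$ gives a map $F\to K(\Q,l)$. If $l$ is odd the target is $S^l_\Q$. If $l$ is even the map lifts to $S^l_\Q$, the homotopy fibre of the cup square. In both cases we obtain a rational homology isomorphism $F\to S^l_\Q$. A connected fibre of a fibration with nilpotent total space is nilpotent, and a rational homology isomorphism of nilpotent spaces is a rational homotopy equivalence \cite[Chapter II, Sections 2 and 3]{HMR}. As $\partial V$ is nilpotent, it follows that $F\simeq_\Q S^l$. If in addition $V$ is rationally elliptic, then~\eqref{groups} gives~(1).

In the remaining cases $V$ is rationally hyperbolic or $d\geq2$. If $d\geq2$ then $F$ is not rationally a sphere, and $\Sigma^2F$ has a wedge of two simply-connected spheres as a rational retract. The rational homotopy Lie algebra of this wedge is free on two generators, so it grows exponentially. In either case one of the summands in~\eqref{groups} grows exponentially, and (2) holds.
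\end{proof}

\section{The necessity of the conditions on the variation}\label{sec:necessity}

The hypotheses on $\delta_h$ are exactly what is needed for the page to split off.

\begin{proposition}\label{converse}
Let $(V,B,h)$ be a triple. Then $\delta_h$ is null homotopic if and only if $\Omega j$ has a left homotopy inverse. If $F$ is path-connected, the following are equivalent:
\begin{itemize}
\item[(i)] condition {\rm(a)} holds;
\item[(ii)] $\delta_h$ is rationally trivial;
\item[(iii)] $j_*$ is injective on $\pi_k(V)\otimes\Q$ for all $k\geq2$.
\end{itemize}
In particular, when $F$ is path-connected, {\rm(b)} implies {\rm(a)}.
\end{proposition}

\begin{proof}
The canonical map $V\times I\to V\cup_q(V\times I)\simeq M_h$ restricts to $j\circ q$ on $DV$. Deforming $V\times I$ onto $V\times\{0\}$ shows that $j\circ q\simeq j\circ p$. The construction of $\alpha$ does not require $F$ to be connected, so~\eqref{alpha} shows that $\Omega j\circ\delta_h$ is always null homotopic (compare \cite[Lemma 4.8]{CE}). Together with Proposition~\ref{glue}, this proves the first assertion.

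Lemma~\ref{order} shows that (i) implies (ii), and Proposition~\ref{local} shows that (ii) implies (iii). Since $j_*q_*=j_*p_*$, (iii) implies (i). Finally, (b) implies (ii) by Lemma~\ref{order}.
\end{proof}

\begin{example}
In Milnor's open book on $S^{2s+1}$ associated with an isolated critical point, with $s\geq3$, the binding is simply-connected and the page has the homotopy type of a nonempty wedge of $s$-spheres~\cite{Mil}. The page misses a point of $S^{2s+1}$, so $j$ is null homotopic. By Proposition~\ref{converse}, neither (a) nor (b) holds. Compare \cite[Section 6]{HT}.
\end{example}

\begin{example}
The variation can be null homotopic when $h$ is not homotopic to the identity relative to the boundary. Let $V=S^3\times I$ and $h(x,y)=(\phi(y)x,y)$, where $\phi$ is a smooth loop generating $\pi_1(SO(4))$ and constant near its ends. Then $F\simeq S^0$ and $\Omega V$ is path-connected, so $\delta_h$ is null homotopic. The open book $M$ is the nontrivial linear $S^3$-bundle over $S^2$, and $w_2(M)\neq0$. If $h$ were homotopic to the identity relative to $\partial V$, then $M$ would be homotopy equivalent to $S^3\times S^2$, contradicting the homotopy invariance of $w_2$.
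\end{example}

\appendix
\section{Mather's first cube theorem}\label{app}

We use the strictly commutative form of \cite[Theorem 18]{M}; see also \cite{Pu} and \cite[Theorem 5.10.7]{MV}.

\begin{theorem}\label{cube}
Let
\[
\xymatrix{
Y_0\ar[d] & Y\ar[l]\ar[r]\ar[d] & Y_1\ar[d]\\
X_0 & X\ar[l]\ar[r] & X_1
}
\]
be a strictly commutative diagram in which both squares are homotopy pullbacks. Let $\widehat Y\to\widehat X$ be the induced map between the double mapping cylinders of the rows. Then, for $s=0,1$, the square
\[
\xymatrix{
Y_s\ar[r]\ar[d] & \widehat Y\ar[d]\\
X_s\ar[r] & \widehat X
}
\]
is a homotopy pullback.\qed
\end{theorem}

\begin{thebibliography}{HMR}

\bibitem[CE]{CE} D. Ch\'eniot and C. Eyral, \emph{Homotopical variations and high-dimensional Zariski--van Kampen theorems}, arXiv:math/0204176.

\bibitem[CL]{CL} D. Ch\'eniot and A. Libgober, \emph{Zariski--van Kampen theorem for higher homotopy groups}, arXiv:math/0203019.

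\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[HMR]{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland Mathematics Studies 15, North-Holland, 1975.

\bibitem[HT]{HT} R. Huang and S. Theriault, \emph{Homotopy theoretic properties of open books}, arXiv:2111.07063.

\bibitem[KK]{KK} L. H. Kauffman and N. A. Krylov, \emph{Kernel of the variation operator and periodicity of open books}, Topology Appl. \textbf{148} (2005), 183--200.

\bibitem[M]{M} M. Mather, \emph{Pull-backs in homotopy theory}, Canad. J. Math. \textbf{28} (1976), 225--263.

\bibitem[Mil]{Mil} J. Milnor, \emph{Singular points of complex hypersurfaces}, Annals of Mathematics Studies 61, Princeton University Press, 1968.

\bibitem[MV]{MV} B. A. Munson and I. Voli\'c, \emph{Cubical homotopy theory}, New Mathematical Monographs 25, Cambridge University Press, 2015.

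\bibitem[Pu]{Pu} V. Puppe, \emph{A remark on ``homotopy fibrations''}, Manuscripta Math. \textbf{12} (1974), 113--120.

\bibitem[Rao]{Rao} V. K. Rao, \emph{Nilpotency of homotopy pushouts}, Proc. Amer. Math. Soc. \textbf{87} (1983), 335--341.

\bibitem[St]{St} J. Stevens, \emph{Periodicity of branched cyclic covers of manifolds with open book decomposition}, Math. Ann. \textbf{273} (1986), 227--239.

\bibitem[W]{W} H. E. Winkelnkemper, \emph{Manifolds as open books}, Bull. Amer. Math. Soc. \textbf{79} (1973), 45--51.

\end{thebibliography}

\end{document}
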